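\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\DTW}{\operatorname{DTW}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\Ot}{\widetilde O}

\title{\bfseries\boldmath Metric Dynamic Time Warping:\\
An $\alpha$-Approximation in $\Ot(N^2/\alpha^{2-\delta})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the trade-off between accuracy and time for deterministic
approximation of dynamic time warping (DTW) in an arbitrary metric given by a
distance oracle. For sequences of total length $N$, any fixed $\delta>0$, and any
$1\le\alpha\le\sqrt N$, we compute an $\alpha$-approximate warping path in
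$\Ot(N^2/\alpha^{2-\delta})$ time. In particular, a $\sqrt N$-approximation takes
$O(N^{1+\delta})$ time. The previous bound, due to Kuszmaul (ICALP 2019), is
$\Ot(N^2/\alpha)$ and is stated for tree metrics. We improve it even for the
uniform metric and the real line. Conversely, every deterministic
$\alpha$-approximation makes $\Omega(N^2/\alpha^2)$ distance queries.

Our starting point is the gap-mass potential that Das, Kipouridis, and Kociumaka
(2026) use for weighted edit distance. DTW has no gap symbol and violates the
triangle inequality, but arc length satisfies the same potential bound. In
arc-length coordinates, a cheap stretch of a warping path is nearly a rigid
shift. We test all shifts of a block together by an approximate version of
Vishkin's duels.
\end{abstract}

\section{Introduction}

Dynamic time warping is a standard way to compare time series that follow the
same course at different speeds~\cite{SC78}. Let $X=x_1\cdots x_n$ and
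$Y=y_1\cdots y_m$ be sequences of points in a metric space with distance $d$, and
put $N:=n+m$. A \emph{warping path} is a sequence of cells $(i,j)$ that moves by
$(1,0)$, $(0,1)$, or $(1,1)$. Its cost is the sum of $d(x_i,y_j)$ over its cells,
and $\DTW(X,Y)$ is the least cost of a warping path from $(1,1)$ to $(n,m)$.

Dynamic programming computes this value in $O(N^2)$ time. Under the Strong
Exponential Time Hypothesis, no exact algorithm is polynomially
faster~\cite{ABW15,BK15}, even for the uniform metric on three
symbols~\cite{Kus19}.

\paragraph{Approximation algorithms.}
An $\alpha$-approximation outputs a value between $\DTW(X,Y)$ and
$\alpha\DTW(X,Y)$. Kuszmaul~\cite{Kus19} gave an $O(\alpha)$-approximation in
$\Ot(N^2/\alpha)$ time for polynomially large $\alpha$.\footnote{The notation
$\Ot$ hides powers of $\log N$. Hidden constants may depend on $\delta$.} It works
over well-separated tree metrics of logarithmic depth and at most exponential
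aspect ratio, and reaches other metrics through tree embeddings. To our knowledge,
this trade-off has not been improved, with or without randomization. In
near-linear time it gives only an almost-linear approximation factor.

Wang~\cite{Wan26} recently showed that a polynomial trade-off is unavoidable for
deterministic algorithms. Under the Gap Block Disjointness hypothesis~\cite{AB17},
for fixed $\xi\in(0,1)$ and $\kappa\in(0,1/6)$, no deterministic algorithm
achieves factor $N^{\kappa\xi}$ in $O(N^{2-\xi})$ time, even on three symbols.
Kuszmaul's algorithm covers $\kappa>1$. This leaves open what the right exponent
is, and whether any factor polynomially below $N$ can be achieved in near-linear
time.

\subsection*{Our results}

We answer the second question affirmatively, and we answer the first for
deterministic algorithms over arbitrary metrics. We work on a real RAM and access
the points only through constant-time distance queries.

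\begin{restatable}[Main result]{theorem}{mainresult}\label{thm:main}
Fix $\delta\in(0,1)$. Given sequences $X,Y$ of total length $N$ in any metric
space and a number $1\le\alpha\le\sqrt N$, a deterministic algorithm finds a
warping path from $(1,1)$ to $(n,m)$ of cost at most $\alpha\DTW(X,Y)$ in
$O(N^2\alpha^{\delta-2}\log^3N)$ time.
\end{restatable}

The bound involves neither the dimension nor the aspect ratio of the metric. The
exponent of $\alpha$ is the best possible.

\begin{restatable}[Lower bound]{theorem}{lowerbound}\label{thm:lower}
Let $1\le\alpha\le n/8$. Every deterministic algorithm that $\alpha$-approximates
DTW over all metrics makes more than $n^2/(256\alpha^2)$ distance queries on some
pair of sequences of length $n$.
\end{restatable}

Thus, for every $0<\gamma\le1/2$, the optimal running-time exponent of
deterministic $N^\gamma$-approximation in this model is exactly $2-2\gamma$.

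Theorem~\ref{thm:lower} is specific to deterministic algorithms with oracle
access. For explicit strings over a fixed alphabet, Theorem~\ref{thm:main} covers
every $\kappa>1/2$. This shrinks the gap to Wang's bound from a factor of six to a
factor of three, but does not close it. We also do not decide whether a randomized
algorithm can achieve a constant factor in truly subquadratic time.

\paragraph{Tools.}
The main idea comes from the $(3+\varepsilon)$-approximation for metric weighted
edit distance by Das, Kipouridis, and Kociumaka~\cite{DKK26}. They locate a prefix
by its total deletion cost, called its gap mass, and use the fact that an
alignment pays for every change in the difference of the two prefix masses. Mader,
Tavasoli, and Wang~\cite{MTW26} used such a potential independently. We carry this
idea to DTW by taking the mass of a step to be its length. Step lengths serve as
deletion costs in Marteau's time warp edit distance~\cite{Mar09}.

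From~\cite{DKK26} we also take the rounding of positions to a net in mass
coordinates and the search for a distance budget, which builds on~\cite{Kus19}.
Certified shortcuts go back to~\cite{CDGKS20}. Our shift test adapts Vishkin's
witnesses and duels~\cite{Vis85}. Speeding up the comparison of two curves by
recursively comparing one curve with itself is the principle behind the recent
Fr\'echet approximation of Huang, Wang, and Zhang~\cite{HWZ26} in fixed dimension.
We need only rigid shifts, but in arbitrary metrics, and we prove that case
directly. Theorem~\ref{thm:lower} is an elementary adversary argument.
Gorbachev~\cite{Gor26} proves a deterministic oracle lower bound for metric
weighted edit distance.

\paragraph{Further related work.}
For the discrete Fr\'echet distance, which takes a maximum in place of the sum,
Chan and Rahmati~\cite{CR18} improved an $N^2/\alpha$ trade-off~\cite{BM16} to
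$N^2/\alpha^2$. Constant factors are now known~\cite{CHZ25,HO26,HWZ26}. Fox and
Li~\cite{FL19} obtained a randomized $\Ot(N^2/\alpha^2)$ trade-off for geometric
edit distance. Unit-cost edit distance has a randomized almost-linear
approximation scheme~\cite{OAI26}. For DTW itself, approximation schemes are known
for packed and bounded curves~\cite{AFPY16}, and the exact low-distance regime is
understood~\cite{Kus19,BGK26}.

\section{Technical overview}

Suppose that we know a budget $D$ with $\DTW(X,Y)\le D\le2\DTW(X,Y)$. We cut both
sequences into blocks of $W=\Theta(\alpha)$ steps and look for a path of cost
$O(WD)$. We may therefore lose $\Delta:=WD/N$ per point.

\subsection{Arc length as gap mass}

The algorithm of~\cite{DKK26} routes comparisons through sampled centers, which
requires the triangle inequality. DTW has none: over the uniform metric, $ab^ka$
is at distance $0$ from $aba$, which is at distance $1$ from $a$, yet
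$\DTW(ab^ka,a)=k$.

The potential does survive. When a warping path moves to its next cell, the
lengths of the steps taken in $X$ and in $Y$ differ by at most the sum of the two
cell distances. Along a path of cost $c$, the difference between the two arc
lengths therefore changes by at most $2c$. At resolution $\Delta$, an optimal path
uses only $O(D/\Delta)=O(N/W)$ values of this difference. With $O(N/W)$ blocks,
there are $O(N^2/W^2)$ pairs of a block and a shift. We aim to spend little more
than constant time on each.

\subsection{From warping to rigid shifts}

Suppose the optimal path crosses a block at cost at most $\theta$. By the same
bound, it follows a single arc-length shift there, up to $O(\theta)$. All of its
cells have distance at most $\theta$. Conversely, any shift under which the two
curves stay within $O(\theta)$ of each other lets us visit $O(W)$ cells at cost
$O(W\theta)$. This is where we lose the factor $W$.

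Two details need care. A discrete sequence has no point at most arc-length
positions, so we represent each position by a distance function, its
\emph{profile}. A block may also be far longer than $W\theta$, so we truncate the
metric at $\Theta(\theta)$ before measuring arc length. A block then becomes a
pattern of $O(W)$ profiles (Section~\ref{sec:blocks}).

\subsection{Testing all shifts}

We must now find the shifts at which a pattern is close to a text in every
position. If the pattern differs markedly from a shifted copy of itself, two
distance queries eliminate one of two competing shifts. Otherwise the two shifts
behave alike, and one can stand in for the other at a constant-factor loss. A
tournament with a constant number of rounds leaves few shifts to check directly.
The comparisons of the pattern with itself are smaller instances of the same
problem (Section~\ref{sec:shifts}).

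\subsection{Joining the blocks}

One block of $X$ may be matched with many blocks of $Y$, and then the bound of
$O(W)$ cells fails. We therefore cut the path whenever it enters a new block of
\emph{either} sequence. Each resulting segment is short in both coordinates. We
certify it with the test for the block just entered, so that no block is charged
twice (Section~\ref{sec:guess}). Section~\ref{sec:budget} finds the budget, and
Section~\ref{sec:lower} proves the lower bound.

\section{Preliminaries}

\subsection{Notation and conventions}

We write $[a\dd b]$ for the integers from $a$ to $b$, and use a parenthesis to
omit an endpoint. Cells are compared coordinatewise. The \emph{distance} of a cell
$(i,j)$ is $d(x_i,y_j)$. A warping path may join any two cells $(i,j)\le(i',j')$.
It has at most $(i'-i)+(j'-j)+1$ cells, and its cost includes both endpoints. If
$n=1$ or $m=1$, there is only one path from $(1,1)$ to $(n,m)$, so we assume
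$n,m\ge2$. Every floor that we need is polynomially bounded in $N$ and can be
computed by binary search.

\subsection{Prefix-mass coordinates}

For $0<\Lambda\le\infty$, the truncation $d_\Lambda:=\min\{d,\Lambda\}$ is a
metric. Define the \emph{prefix masses} and the \emph{offset} of a cell by
\[
 \mu_X^\Lambda(i):=\sum_{e=1}^{i-1}d_\Lambda(x_e,x_{e+1}),\qquad
 \sigma^\Lambda(i,j):=\mu_Y^\Lambda(j)-\mu_X^\Lambda(i),
\]
with $\mu_Y^\Lambda$ defined analogously. We omit the superscript when $\Lambda$
is fixed. Prefix masses are nondecreasing, $\sigma(1,1)=0$, and
\begin{equation}\label{eq:lip}
 d_\Lambda(x_i,x_{i'})\le|\mu_X(i)-\mu_X(i')|,
\end{equation}
and likewise for $Y$. The next lemma is the DTW counterpart of the alignment
potential in~\cite{DKK26}.

\begin{lemma}[Warping potential]\label{lem:potential}
For every $\Lambda$, the offsets of any two cells on a warping path of cost $c$
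differ by at most $2c$.
\end{lemma}

\begin{proof}
Let $(i,j)$ and $(i',j')$ be consecutive cells. Between them, the offset changes
by $d_\Lambda(y_j,y_{j'})-d_\Lambda(x_i,x_{i'})$, also when $i=i'$ or $j=j'$. By
the triangle inequality,
\begin{equation}\label{eq:quad}
 |d_\Lambda(y_j,y_{j'})-d_\Lambda(x_i,x_{i'})|\le d(x_i,y_j)+d(x_{i'},y_{j'}).
\end{equation}
Summing along the path counts each cell at most twice.
\end{proof}

\subsection{Profiles}

Fix $\Lambda$. The \emph{profile} of $X$ at a real number $u$ is the following
function of a point $z$:
\[
 X_u(z):=\min_{1\le i\le n}\bigl\{|u-\mu_X(i)|+d_\Lambda(x_i,z)\bigr\}.
\]
Define $Y_u$ in the same way. As in the Kuratowski embedding, we compare such
functions in the metric $\rho(f,g):=\sup_z|f(z)-g(z)|$.

\begin{lemma}[Profiles]\label{lem:profiles}
The profiles of $X$, and likewise those of $Y$, have the following properties:
\begin{enumerate}
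\item $\rho(X_u,X_{u'})\le|u-u'|$.
\item If $a\le a'$ and $\mu_X(a)\le u\le\mu_X(a')$, then the minimum defining
      $X_u(z)$ is attained in $[a\dd a']$.
\item Given the prefix masses, the distance $\rho$ between any two profiles of
      $X$ or $Y$ can be computed in $O(\log N)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
Each term of the minimum is $1$-Lipschitz in $u$, which proves the first property.
If $i<a$ and $\mu_X(a)\le u$, then \eqref{eq:lip} gives
\[
 |u-\mu_X(i)|+d_\Lambda(x_i,z)\ge|u-\mu_X(a)|+d_\Lambda(x_a,z).
\]
Indices above $a'$ are dominated in the same way, which proves the second.

By this domination, every profile is a minimum over at most two indices: those
adjacent to $u$, or an end of the sequence if $u$ is out of range. Binary search
finds them. Write $g(z)=\min_t\{c_t+d_\Lambda(z_t,z)\}$ in this form, and let $f$
be another profile. The function $f$ is $1$-Lipschitz with respect to $d_\Lambda$.
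If $t$ attains the minimum for $z$, then
\[
 f(z)-g(z)\le f(z_t)-c_t\le f(z_t)-g(z_t).
\]
So $\sup(f-g)$ is attained at one of the points $z_t$. The same holds with $f$ and
$g$ exchanged. It therefore suffices to evaluate both profiles at four points.
\end{proof}

\section{Testing all shifts of a pattern}\label{sec:shifts}

This section solves a gap version of pattern matching under the maximum distance.
The symbols belong to any metric space with distance $\rho$. Time is measured with
unit-cost access to distances between symbols.

\begin{lemma}[Shift test]\label{lem:shifts}
For every fixed integer $h\ge1$, there is a constant $C_h\ge1$ with the following
property. Given a pattern $P[0\dd\ell)$, a text $T$ indexed by the integers, a
threshold $\tau>0$, and an interval of $r$ integer shifts, a deterministic
algorithm running in $O((\ell+r)\ell^{1/h})$ time does one of the following for
each shift $s$:
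\begin{enumerate}
\item It rejects $s$ and reports a \emph{witness} $k$ with
      $\rho(P[k],T[k+s])>\tau$.
\item It accepts $s$, in which case $\rho(P[k],T[k+s])\le C_h\tau$ for all
      $k\in[0\dd\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an instance \emph{square of order $h$} if $\ell=r=B^h$ for an integer
$B\ge1$. We show by induction on $h$ that it can be solved in $O(B^{h+1})$ time,
reading only the text positions $k+s$ for valid $k$ and $s$. Order $0$ takes one
query, with $C_0=1$.

Let $h\ge1$, and put $H:=h-1$, $b:=B^H$, and $C:=C_H$. Split the pattern into $B$
\emph{chunks} of length $b$ and the shifts into $B$ \emph{ranges} of length $b$. A
union of chunks can be tested against $b$ consecutive shifts by one recursive call
per chunk, rejecting a shift if some call does. Define
\[
 I_j:=[jb\dd\ell-jb),\qquad \tau_j:=(2C+1)^j\tau.
\]
Each $I_j$ is a possibly empty union of chunks. If $k\in I_{j+1}$ and $|e|<b$,
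then $k+e\in I_j$. A \emph{$j$-witness} for a shift $s$ is an index $k\in I_j$
with $\rho(P[k],T[k+s])>\tau_j$.

\emph{Comparing the pattern with itself.}
For each $j\in[0\dd H)$, test the restriction of $P$ to $I_{j+1}$ against the text
$P$, with threshold $2\tau_j$ and all shifts $e\in(-b\dd b)$. For each $e$, we
obtain either an index $k\in I_{j+1}$ with $\rho(P[k],P[k+e])>2\tau_j$, or the
guarantee
\begin{equation}\label{eq:period}
 \rho(P[k],P[k+e])\le2C\tau_j\qquad\text{for all }k\in I_{j+1}.
\end{equation}
In the latter case, call $e$ a \emph{$j$-period}. The shift $0$ is always a
$j$-period.

\emph{The tournament.}
Process each range separately. All its $B^H$ shifts are active at level $0$. At a
level $j<H$, at most $B^{H-j}$ shifts are active. Split them into at most
$B^{H-j-1}$ groups of size at most $B$.

Consider each ordered pair $s,s'$ in a group for which $e=s-s'$ is not a
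$j$-period, and let $k$ be the index reported for $e$. The symbol
$T[k+s]=T[k+e+s']$ is at distance more than $\tau_j$ from $P[k]$ or from $P[k+e]$.
Two queries thus give a $j$-witness for $s$ or for $s'$.

Among the members of the group that received no $j$-witness, all differences are
$j$-periods. If there are such members, choose one as their \emph{leader}. The
leaders are the active shifts of level $j+1$. At level $H$, at most one shift is
active. Scan $I_H$ directly to find an $H$-witness for it or to learn that none
exists.

\emph{Passing the answers down.}
We claim that, for $j=H,H-1,\ldots,0$, each shift $s$ active at level $j$ either
obtains a $j$-witness or satisfies
\begin{equation}\label{eq:accept}
 \rho(P[k],T[k+s])\le2\tau_H-\tau_j\qquad\text{for all }k\in I_{2H-j}.
\end{equation}
The scan proves this for $j=H$. Let $j<H$, and suppose that $s$ received no
$j$-witness in its group. Let $s^*$ be its leader.

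If $s^*$ obtains a $(j+1)$-witness $k$, put $e:=s^*-s$. Then $k+e\in I_j$, and
\eqref{eq:period} gives
\[
 \rho(P[k+e],T[k+e+s])\ge\rho(P[k],T[k+s^*])-2C\tau_j
 >\tau_{j+1}-2C\tau_j=\tau_j.
\]
So $k+e$ is a $j$-witness for $s$.

Otherwise, $s^*$ satisfies \eqref{eq:accept} at level $j+1$. Put $e:=s-s^*$. Every
$k\in I_{2H-j}$ lies in $I_{j+1}$ and has $k+e\in I_{2H-j-1}$. Hence
\begin{align*}
 \rho(P[k],T[k+s])
 &\le\rho(P[k],P[k+e])+\rho(P[k+e],T[k+e+s^*])\\
 &\le2C\tau_j+2\tau_H-\tau_{j+1}=2\tau_H-\tau_j.
\end{align*}
This proves the claim.

\emph{The margins.}
Every shift now has a witness for the threshold $\tau$ or has all distances at
most $2\tau_H$ on $I_{2H}$. At most $4H$ chunks lie outside $I_{2H}$. Test them
recursively against every range, with threshold $\tau$. Accept the shifts for
which no witness was found. The guarantee holds with $C_h:=2(2C+1)^H\ge C$.

\emph{Running time.}
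The self-comparisons make at most $2HB$ recursive calls, and the margins make at
most $4HB$. Each call takes $O(B^h)$ time. The tournament, the scan, and the
downward pass take $O(bB)$ time per range. The total is $O(B^{h+1})$.

For a general instance, take $B:=\lfloor\ell^{1/h}\rfloor$, so that
$B^h\le\ell\le2^hB^h$. Cover the pattern by at most $2^h$ possibly overlapping
subintervals of length $B^h$, and cover the shifts by $\lceil r/B^h\rceil$
intervals of that length. Solving the resulting square instances takes
$O((\ell+r)B)$ time.
\end{proof}

\section{Certifying a block}\label{sec:blocks}

We now use the shift test to produce warping paths. Fix $h$, put $C:=C_h$, and fix
an integer $W\ge1$. For a \emph{scale} $\theta>0$, we measure masses and profiles
with the truncation
\[
 \Lambda:=90C\theta
\]
and write $\sigma_\theta$ for the resulting offset. A cell $p$ is \emph{near} an
integer shift $s$ if $|\sigma_\theta(p)-s\theta|\le5\theta$.

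\begin{lemma}[Block certificates]\label{lem:block}
Let $I=[a\dd a']$ be an interval of indices of $X$ with $a'-a\le W$. Given
$\theta$, the prefix masses, and an interval $S$ of $r$ shifts, a deterministic
algorithm running in $O((W+r)W^{1/h}\log N)$ time accepts a subset of $S$ with the
following guarantees:
\begin{enumerate}
\item Suppose that some warping path from a cell $(a,b)$ to a cell $(a',b')$
      consists of cells that are near $s\in S$ and have distance at most $\theta$.
      Then $s$ is accepted.
\item Suppose that $s$ is accepted, and that $p\le p'$ are cells near $s$ whose
      first coordinates lie in $I$. Then there is a warping path from $p$ to $p'$
      whose cells have distance at most $60C\theta$. It can be constructed in time
      linear in its length.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The algorithm.}
Let $U$ be the real interval $[\mu_X(a),\mu_X(a')]$, and put
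$u_k:=\mu_X(a)+k\theta$. Apply Lemma~\ref{lem:shifts} with threshold $16\theta$ to
the pattern of profiles $X_{u_k}$ with $u_k\in U$ and the text of profiles
$Y_{u_k}$ with $k\in\mathbb Z$. Every step has mass at most $\Lambda$, so the
pattern has at most $90CW+1$ symbols. Lemma~\ref{lem:profiles}(3) gives the
running time.

\emph{Cheap paths are accepted.}
Fix $u\in U$ and a point $z$, and put $v:=u+s\theta$. By
Lemma~\ref{lem:profiles}(2), some $i\in I$ attains $X_u(z)$. The given path has a
cell $(i,j)$, and using the index $j$ shows that $Y_v(z)\le X_u(z)+6\theta$.

Both ends of the path are near $s$. Hence some $v'\in[\mu_Y(b),\mu_Y(b')]$ has
$|v-v'|\le5\theta$. Some $j\in[b\dd b']$ attains $Y_{v'}(z)$, and the path has a
cell $(i,j)$. Therefore
\[
 X_u(z)\le\bigl(|v'-\mu_Y(j)|+10\theta\bigr)+\bigl(d_\Lambda(y_j,z)+\theta\bigr)
 =Y_{v'}(z)+11\theta\le Y_v(z)+16\theta.
\]
Thus $\rho(X_u,Y_{u+s\theta})\le16\theta$ throughout $U$. The shift $s$ has no
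witness and is accepted.

\emph{Accepted shifts give partners.}
Let $s$ be accepted, write $p=(i,j)$ and $p'=(i',j')$, and put $\eta:=30C\theta$.
Every $u$ within $5\theta$ of $U$ is within $6\theta$ of a sample $u_k\in U$. By
Lemma~\ref{lem:profiles}(1),
\begin{equation}\label{eq:close}
 \rho(X_u,Y_{u+s\theta})\le16C\theta+12\theta\le\eta.
\end{equation}
Write $\varphi(e):=\mu_X(e)+s\theta$ and $\psi(f):=\mu_Y(f)$. For
$e\in[i\dd i']$, apply \eqref{eq:close} with $u=\mu_X(e)$ at the point $x_e$,
where $X_u$ vanishes. This gives a \emph{partner} $e^*\in[1\dd m]$ with
\begin{equation}\label{eq:partner}
 |\varphi(e)-\psi(e^*)|+d_\Lambda(x_e,y_{e^*})\le\eta.
\end{equation}
For $f\in[j\dd j']$, the number $u=\psi(f)-s\theta$ is within $5\theta$ of $U$,
because $p$ and $p'$ are near $s$. Applying \eqref{eq:close} at $y_f$ gives a
partner $f^*\in[1\dd n]$ with $|\varphi(f^*)-\psi(f)|\le\eta$.

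Call a cell $(e,f)$ \emph{allowed} if $p\le(e,f)\le p'$ and
$|\varphi(e)-\psi(f)|\le\eta$. Both $p$ and $p'$ are allowed. By \eqref{eq:lip}
and \eqref{eq:partner}, an allowed cell satisfies
\[
 d_\Lambda(x_e,y_f)\le d_\Lambda(x_e,y_{e^*})+|\psi(e^*)-\psi(f)|\le2\eta<\Lambda.
\]
The truncation is thus inactive, and the cell has distance at most
$2\eta=60C\theta$.

\emph{Walking through allowed cells.}
It remains to show that every allowed cell $(e,f)\ne p'$ has an allowed successor.
If $e=i'$, then $\psi(f+1)$ lies between $\psi(f)$ and $\psi(j')$. Both are within
$\eta$ of $\varphi(e)$, so $(e,f+1)$ is allowed. The case $f=j'$ is symmetric.

Now let $e<i'$ and $f<j'$, and suppose that $(e+1,f+1)$ is not allowed. If
$\psi(f+1)>\varphi(e+1)+\eta$, then the partner of $e+1$ is at most $f$.
Consequently,
\[
 \varphi(e+1)-\eta\le\psi(f)\le\varphi(e)+\eta\le\varphi(e+1)+\eta,
\]
and $(e+1,f)$ is allowed. If $\varphi(e+1)>\psi(f+1)+\eta$, the same argument with
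the partner of $f+1$ shows that $(e,f+1)$ is allowed. Repeatedly moving to an
allowed successor constructs the path.
\end{proof}

The lemma applies equally to an interval of $Y$, with the roles of $X$ and $Y$
exchanged. This reverses the sign of the offset in the definition of ``near.''

\section{The algorithm for a distance guess}\label{sec:guess}

We combine the block certificates in a shortest-path computation on a sparse set
of cells.

\begin{theorem}[Approximation from a budget]\label{thm:guess}
Given an integer $1\le W\le\sqrt N$ and a budget $D>0$, a deterministic algorithm
running in $O(N^2W^{1/h-2}\log^2N)$ time returns a value $Q(D)\in(0,\infty]$ with
the following guarantees:
\begin{enumerate}
\item If $Q(D)$ is finite, the algorithm also returns a warping path from $(1,1)$
      to $(n,m)$ of cost at most $Q(D)$.
\item If $\DTW(X,Y)\le D$, then $Q(D)\le2000\,CWD$.
\end{enumerate}
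\end{theorem}

Put $\Delta:=WD/N$. The scales are $\Delta,2\Delta,4\Delta,\ldots$, up to the first
one that is at least $D$. There are $O(\log N)$ of them.

\subsection{Blocks and portals}

The \emph{boundaries} of $X$ are the index $n$ and the indices
$1,1+W,1+2W,\ldots$ below it. A \emph{block} is the closed interval between two
consecutive boundaries. Define both notions for $Y$ in the same way. Together, the
sequences have at most $N/W+2\le3N/W$ blocks.

Scan each sequence from left to right. \emph{Mark} an index if it is a boundary,
or if its untruncated prefix mass exceeds that of the previous mark by more than
$\Delta$. To \emph{round} an index, replace it by the last mark at or before it.
Rounding is monotone and fixes every boundary. It changes the untruncated prefix
mass by at most $\Delta$, and hence changes every truncated prefix mass by at most
$\Delta$.

A \emph{portal} is a cell $p$ such that both coordinates are marked, at least one
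is a boundary, and $|\sigma^\infty(p)|\le2D+\Delta$. In either sequence, marks that
are not boundaries are more than $\Delta$ apart in mass. Each boundary therefore
belongs to $O(D/\Delta+N/W)=O(N/W)$ portals. There are $O(N^2/W^2)$ portals in
total, and binary search on the marks lists them.

\subsection{The shortcut graph}

Apply Lemma~\ref{lem:block} to every block of either sequence and every scale
$\theta$, testing the shifts with $|s|\le2D/\theta+2$. Other shifts count as
rejected.

For a cell $p=(i,j)$, let $I(p)$ be the last block of $X$ whose left end is at most
$i$, and define the block $J(p)$ of $Y$ analogously. An \emph{exit} of a portal $p$
is a portal $p'\ne p$ such that $p'\ge p$, $p'\in I(p)\times J(p)$, and some
coordinate of $p'$ is the right end of the corresponding block.

Suppose that $i$ is the left end of $I(p)$. For each scale $\theta$, put
$s:=\lfloor\sigma_\theta(p)/\theta\rfloor$. If $s$ is accepted for $I(p)$ at scale
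$\theta$, add a \emph{shortcut} with label $180CW\theta$ from $p$ to every exit of
$p$ that is near $s$. If $j$ is the left end of $J(p)$, add shortcuts by the same
rule with $X$ and $Y$ exchanged.

Let $Q(D)$ be the least total label of a chain of shortcuts from $(1,1)$ to
$(n,m)$, or $\infty$ if there is none.

\begin{lemma}[Evaluating the shortcut graph]\label{lem:evaluate}
The value $Q(D)$ can be computed in $O(N^2W^{1/h-2}\log^2N)$ time. If it is finite,
a warping path from $(1,1)$ to $(n,m)$ of cost at most $Q(D)$ can be found within
the same time.
\end{lemma}

\begin{proof}
\emph{Running time.}
There are $O(\log N)$ scales and $O(N/W)$ blocks, and each test has $O(N/W)$
shifts. Since $W\le N/W$, the tests fit in the stated bound.

Process the portals in decreasing order of the sum of their coordinates, and
compute the distance from each to $(n,m)$. For every boundary, store the distances
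of its portals in a range-minimum tree, initially filled with $\infty$. Offsets are
monotone in each coordinate. So the shortcuts from a portal $p$, for one scale and
one of the two rules, end in one interval of portals on each of two boundaries.
Binary search finds these intervals. If an interval includes $p$ itself, its entry
is still $\infty$ and has no effect. Each portal thus takes $O(\log^2N)$ time.

\emph{Certification.}
Both ends of a shortcut are near its accepted shift and lie in $I(p)\times J(p)$.
By Lemma~\ref{lem:block}(2), they are joined by a warping path with at most
$2W+1\le3W$ cells, each of distance at most $60C\theta$. Its cost is at most the
label. Concatenating these paths along a cheapest chain takes $O(N)$ time and gives
a path of cost at most $Q(D)$.
\end{proof}

\subsection{Replacing an optimal path}

\begin{lemma}[A cheap chain of shortcuts]\label{lem:replace}
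If $\DTW(X,Y)\le D$, then $Q(D)\le2000\,CWD$.
\end{lemma}

\begin{proof}
\emph{Cutting the path.}
Let $\pi$ be an optimal path. For a block $I=[a\dd a']$ of $X$, let $\pi_I$ be the
subpath from the first cell with first coordinate $a$ to the first cell with first
coordinate $a'$. For the last block, extend this subpath to $(n,m)$. These subpaths
partition the moves of $\pi$, and each cell lies in at most two of them. Define
$\pi_J$ for the blocks $J$ of $Y$ in the same way. Then
\begin{equation}\label{eq:blocksum}
 \sum_I\cost(\pi_I)+\sum_J\cost(\pi_J)\le4D.
\end{equation}

Let $q_0,\ldots,q_K$ be the distinct endpoints of all these subpaths, in their
order along $\pi$. The segment from $q_k$ to $q_{k+1}$ lies in one subpath $\pi_I$
and one subpath $\pi_J$, where $I=I(q_k)$ and $J=J(q_k)$. At least one of these two
subpaths starts at $q_k$, and at least one ends at $q_{k+1}$. Assign the segment to
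a block whose subpath starts at $q_k$. No block receives two segments.

\emph{Rounding the cuts.}
Obtain $p_k$ by rounding both coordinates of $q_k$. One coordinate is a boundary,
so rounding changes every offset by at most $\Delta$. Lemma~\ref{lem:potential}
gives
\begin{equation}\label{eq:band}
 |\sigma^\Lambda(p_k)|\le2D+\Delta\qquad\text{for every }\Lambda.
\end{equation}
In particular, $p_k$ is a portal. Also, $p_0=(1,1)$ and $p_K=(n,m)$. Since rounding
is monotone and fixes boundaries, $I(p_k)=I(q_k)$ and $J(p_k)=J(q_k)$. For the same
reason, $p_{k+1}$ is equal to $p_k$ or is an exit of $p_k$. In the first case no
shortcut is needed.

\emph{Finding the shortcuts.}
By symmetry, suppose that segment $k$ is assigned to a block $I$ of $X$. The first
coordinate of $p_k$ is then the left end of $I$. Let $\theta$ be the least scale
with $\theta\ge\cost(\pi_I)$. It exists because $\cost(\pi_I)\le D$, and it
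satisfies $\Delta\le\theta\le2\cost(\pi_I)+\Delta$. Put
$s:=\lfloor\sigma_\theta(p_k)/\theta\rfloor$. By \eqref{eq:band}, this shift is
tested.

We have $|\sigma_\theta(q_k)-s\theta|\le\theta+\Delta\le2\theta$. By
Lemma~\ref{lem:potential}, every cell of $\pi_I$ has offset within $4\theta$ of
$s\theta$. Each of these cells also has distance at most $\theta$, so
Lemma~\ref{lem:block}(1) shows that $s$ is accepted. The cell $q_{k+1}$ lies on
$\pi_I$, so $p_{k+1}$ is near $s$. The graph therefore has a shortcut from $p_k$ to
$p_{k+1}$ with label at most $180CW(2\cost(\pi_I)+\Delta)$.

Each of the at most $3N/W$ blocks is charged at most once. By \eqref{eq:blocksum},
the labels sum to at most
\[
 180CW\Bigl(8D+\frac{3N}{W}\Delta\Bigr)=1980\,CWD.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:evaluate} and~\ref{lem:replace} together prove
Theorem~\ref{thm:guess}.

\section{Choosing the distance budget}\label{sec:budget}

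We find a budget by the plan of~\cite{Kus19,DKK26}. We first search among the
lengths that occur in the input, and then treat a large gap between consecutive
lengths separately. Put $\beta:=2000\,CW$ and $Z:=\DTW(X,Y)$.

\begin{lemma}[A short list of budgets]\label{lem:budgets}
Suppose that $Z>0$. With $O(\log N)$ calls to Theorem~\ref{thm:guess} and
$O(N\log N)$ further time, one can compute $O(\log N)$ positive budgets, one of
which lies in $[Z,2Z]$.
\end{lemma}

\begin{proof}
\emph{Searching the step lengths.}
Sort the distinct positive step lengths $d(x_i,x_{i+1})$ and $d(y_j,y_{j+1})$, and
add $0$ and $\infty$ to the list. Consider a finite positive entry $g$. If
$Q(g)>\beta g$, then $Z>g$. Otherwise, $Z\le\beta g$. Binary search therefore finds
consecutive entries $g_-<g_+$ with
\[
 g_-<Z\le\beta g_+.
\]
If $Z\ge g_+/2$, then $g_+$ is finite and $Z\in[g_+/2,\beta g_+]$.

\emph{A large gap.}
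Suppose instead that $Z<g_+/2$. Call a step \emph{long} if its length is at least
$g_+$. All other steps have length at most $g_-<g_+/2$. Apply \eqref{eq:quad} with
$\Lambda=\infty$ to an optimal path. In each move, the lengths traversed in $X$ and
in $Y$ differ by at most $Z<g_+/2$. So a long step in one sequence is always taken
together with a long step in the other.

The long steps thus cut $X$ and $Y$ into equally many stretches. The optimal path
pairs only points from corresponding stretches, and it pairs their first points.
Let $F$ be the largest distance between the first points of corresponding
stretches. Then $F\le Z$, and every cell of the path has distance at most
$F+Ng_-$. The path has at most $N$ cells. With $E:=\max\{F,g_-\}$, we get
$Z\in[E,2N^2E]$.

\emph{The list.}
Form the interval $[g_+/2,\beta g_+]$ if $g_+$ is finite. Form the interval
$[E,2N^2E]$ if the numbers of long steps agree and $E>0$. One of the intervals
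formed contains $Z$. For each, start at its lower end and keep doubling until
reaching or passing its upper end. This lists $O(\log N)$ budgets, and one of them
lies in $[Z,2Z]$.
\end{proof}

\mainresult*

\begin{proof}
Take $h:=\lceil1/\delta\rceil$ and $W:=\lfloor\alpha/(4000C)\rfloor$, where
$C=C_h$. If $W=0$, then $\alpha$ is bounded by a constant, and the exact dynamic
program meets the time bound. Otherwise, $W=\Theta(\alpha)$ and $W\le\sqrt N$.

We have $Z=0$ exactly when the sequences agree after each run of equal points is
collapsed to one point. A linear scan detects this case and finds a path of cost
zero.

If $Z>0$, apply Theorem~\ref{thm:guess} to every budget from
Lemma~\ref{lem:budgets}, and return the cheapest path found. A budget $D\in[Z,2Z]$
yields a path of cost at most $2000\,CWD\le\alpha Z$. There are $O(\log N)$ calls
in total, each taking $O(N^2\alpha^{\delta-2}\log^2N)$ time.
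\end{proof}

\section{A matching lower bound}\label{sec:lower}

An algorithm that makes few queries leaves some diagonal near the main one almost
unexamined. We place a cheap path on that diagonal.

\lowerbound*

\begin{proof}
Put $K:=\lfloor n/(8\alpha)\rfloor\ge n/(16\alpha)$. Let $X$ and $Y$ consist of
$2n$ distinct points with all pairwise distances equal to $1$. Then $\DTW(X,Y)=n$,
so the algorithm outputs at least $n$. Suppose that it makes at most $K^2$ queries.
For some $s\in[0\dd K)$, it queries at most $K$ of the pairs $(x_i,y_{i+s})$.

Lower the distance of every unqueried pair $(x_i,y_{i+s})$ to $1/(4\alpha)$. These
pairs are disjoint, so every triangle has at most one short side, and the result is
a metric. The algorithm receives the same answers and again outputs at least $n$.

Consider the path that goes from $(1,1)$ to $(1,1+s)$, follows the diagonal to
$(n-s,n)$, and then goes to $(n,n)$. In the new metric, its cost is at most
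\[
 2s+K+\frac{n}{4\alpha}\le\frac{5n}{8\alpha}<\frac n\alpha.
\]
The output therefore exceeds $\alpha\DTW(X,Y)$, a contradiction. Hence the
algorithm makes more than $K^2\ge n^2/(256\alpha^2)$ queries.
\end{proof}

\section*{Disclosure of AI assistance}

An AI system wrote this manuscript. The proofs have not been refereed or formally
verified.

\end{document}
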